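\documentclass{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{makecell}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\td}{\tilde{\delta}}

\title{A Simpler Proof for Learning-Augmented \\ Streaming Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
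We revisit Correlation Clustering in single-pass dynamic streams. Dong, Jiang, Li and Peng (NeurIPS'25) showed that, on complete graphs, a $\beta$-level predictor of pairwise distances yields a $(\min\{2.06\beta,3\}+\varepsilon)$-approximation in polynomial time and $\tilde O(\varepsilon^{-2}n)$ total space. Their proof rests on the analysis of truncated \textsc{Pivot}, the $2.06$-approximate LP rounding, $\ell_0$-samplers and spectral sparsifiers. We give a short proof that uses none of these and establishes more: for every fixed $\varepsilon>0$, a $(2+\varepsilon)$-approximation can be found in polynomial time and $O(n\log^2 n)$ words of total space \emph{without any predictor}. The algorithm stores random projections of the vertex neighborhoods and runs a local search on them. The only result it takes from the literature is the Johnson--Lindenstrauss tail bound. The exponent of the running time is a large constant. We also give a short proof of the $O(\beta\log|E^-|)$ guarantee of Dong et al.\ for general graphs.
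\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of Correlation Clustering is a graph $G=(V,E^+\cup E^-)$ on $n$ vertices whose edges are positive or negative. A \emph{clustering} $\cC$ is a partition of $V$, and we want to minimize its number of \emph{disagreements},
\[
\cost(\cC):=|\{uv\in E^+ : \cC\text{ separates }u\text{ and }v\}|+|\{uv\in E^- : \cC\text{ keeps }u\text{ and }v\text{ together}\}|.
\]
The minimum is denoted by $\opt$. On complete graphs, the problem goes back to Bansal et al.~\cite{BBC04} and is APX-hard~\cite{CGW05}. The \textsc{Pivot} algorithm has ratio $3$~\cite{ACN08}, rounding the metric LP gives $2.06$~\cite{CMSY15}, and the cluster LP now gives $1.387$~\cite{GS26}.

In a \emph{dynamic stream}, the graph is revealed through edge insertions and deletions in an arbitrary order. We seek algorithms that make one pass, run in polynomial time, and use $\tilde O(n)$ space in total, that is, including the post-processing. For complete graphs, Cambus et al.~\cite{CKLPU24} meet these requirements with ratio $3+\varepsilon$. Better ratios are known if one requirement is dropped: $1+\varepsilon$ in exponential time~\cite{ACGMW21,BCMT23}, $1.847$ in insertion-only streams~\cite{CLPTYZ24}, and nearly the best offline ratio if the post-processing may use polynomial space~\cite{AKP25}.

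Dong, Jiang, Li and Peng~\cite{DJLP25} went below $3$ under all the requirements by assuming an oracle that predicts pairwise distances. Its quality is measured by a parameter $\beta\ge1$ (see Section~\ref{sec:predictor}). Their main theorem is the following.

\begin{theorem}[\cite{DJLP25}]
\label{thm:djlp}
For $\varepsilon\in(0,1/4)$ and $\beta\ge 1$, Correlation Clustering on complete graphs has a single-pass, polynomial-time algorithm for dynamic streams that queries a $\beta$-level predictor, uses $\tilde O(\varepsilon^{-2}n)$ words of total space, and with high probability has expected approximation ratio $\min\{2.06\beta,3\}+\varepsilon$.
\end{theorem}

\subsection{Our results}

Table~\ref{tab:results} compares the guarantees and the results on which their proofs rely. We obtain Theorem~\ref{thm:djlp} from a statement in which the predictor does not appear. (``With high probability'' means with probability at least $1-n^{-c}$, for any desired constant $c$.)

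\begin{table}[t]
\centering
\small
\caption{Guarantees in single-pass dynamic streams, with total space in words. The results that each proof cites without reproving are in italics.}
\label{tab:results}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Setting} & \textbf{Dong et al.~\cite{DJLP25}} & \textbf{This paper}\\ \hline
\makecell{complete\\ graphs} &
\makecell{ratio $\min\{2.06\beta,3\}+\varepsilon$, space $\tilde O(\varepsilon^{-2}n)$\\
\emph{truncated Pivot}~\cite{CKLPU24}, \emph{LP rounding}~\cite{CMSY15},\\
\emph{$\ell_0$-samplers}~\cite{JST11}, \emph{spectral sparsifiers}~\cite{KMM20}} &
\makecell{ratio $2.05$, space $O(n\log^2 n)$,\\ no predictor\\ \emph{Johnson--Lindenstrauss bound}~\cite{Ach03}}\\ \hline
\makecell{general\\ graphs} &
\makecell{ratio $O(\beta\log|E^-|)$, space $\tilde O(\varepsilon^{-2}n)$\\
\emph{region growing}~\cite{CGW05}, \emph{streaming LP solver}~\cite{ACGMW21},\\ \emph{spectral sparsifiers}~\cite{KMM20}} &
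\makecell{ratio $O(\beta\log|E^-|)$, space $O(n\log n)$\\ \emph{second-moment sketch}~\cite{AMS99}}\\ \hline
\end{tabular}
\end{table}

\begin{theorem}
\label{thm:main}
For every $\varepsilon\in(0,1)$, there is a single-pass algorithm for Correlation Clustering on complete graphs in dynamic streams that, with high probability, returns a clustering of cost at most $(2+\varepsilon)\opt$. It uses $\poly(1/\varepsilon)\cdot n\log^2 n$ words of total space and $n^{\poly(1/\varepsilon)}$ post-processing time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:djlp}]
Ignore the predictor and apply Theorem~\ref{thm:main} with the fixed accuracy $1/20$. The space is $O(n\log^2 n)$ and the time is polynomial, whatever $\varepsilon$ and $\beta$ are. On an event of high probability the ratio is at most $2.05<\min\{2.06\beta,3\}$, so the same bound holds in expectation on that event.
\end{proof}

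We know of no earlier prediction-free ratio below $3$ for dynamic streams in polynomial time and $\tilde O(n)$ total space. Our simplification concerns the proof and not the implementation. The exponent of our running time and the constant in our space bound are very large, so the algorithm of~\cite{DJLP25} remains the one to use in practice.

The second theorem of~\cite{DJLP25} treats general graphs. It also has a short proof, independent of the first, which gives the following form.

\begin{theorem}
\label{thm:general}
With a $\beta$-level or an adapted $\beta$-level predictor, Correlation Clustering on general graphs has a single-pass, polynomial-time algorithm for dynamic streams that uses $O(n\log n)$ words of total space and, with high probability, has approximation ratio $O(\beta\log(2+|E^-|))$.
\end{theorem}

\subsection{Technical overview}

\subsubsection{Complete graphs}
Give each vertex a \emph{price} equal to half the number of its disagreements in the current clustering, so that the prices sum to the cost. Let $\phi(S)$ count the disagreements of a set $S$, viewed as a cluster, vertex by vertex. If $\phi(S)$ is less than the total price of $S$, then making $S$ a cluster lowers the cost. If there is no such set, then summing over the clusters of an optimal solution shows that the current cost is at most $2\opt$.

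We therefore need a short list of candidate sets containing a good substitute for each cluster $K$ of a near-optimal solution. The key observation is that the numbers of neighbors that the vertices have in an \emph{arbitrary} set are approximated by a signed sum of constantly many columns of the codegree matrix (Lemma~\ref{lem:guess}). Random projections of the neighborhoods estimate all codegrees, so we can try every such sum. One correct guess identifies all members of $K$ except for $O(\phi(K)/|K|)$ doubtful vertices, and constantly many further guesses settle those in batches (Lemma~\ref{lem:candidate}).

The substitutes for different clusters overlap little. Hence one scan of the list closes a constant fraction of the gap to $(2+\varepsilon)\opt$ (Lemma~\ref{lem:round}). Only $O(\log n)$ scans are needed, and each can be given fresh projections.

\subsubsection{General graphs}
We apply the random partition of Calinescu, Karloff and Rabani~\cite{CKR04} to the predicted distances, with the endpoints of the negative edges as terminals. The terminals can be found with one counter per vertex, so no negative edge is stored.

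\subsection{Further related work}

\textbf{Local search and prices.}
The search that inserts one cluster at a time, and its factor $2$, are due to Cohen-Addad et al.~\cite{CLPTYZ24}. They also isolate vertices of large degree and build a cluster in batches, a method from dense graph optimization~\cite{GGR98}. Cao et al.~\cite{CCL25} use vertex prices and find many clusters per round. Both works depend on preclustering~\cite{CLLN23}. Garc\'ia-Soriano and Schohn~\cite{GS26} find an underpriced set without preclustering, given access to the whole graph, by localization and weak regularity; the quantity $\phi$ appears in their analysis. What we add is a way to run this type of search from codegree estimates, together with the short Lemmas~\ref{lem:reference} and~\ref{lem:round}, which let us do without preclustering and without an LP solver.

\textbf{Sketching and regularity.}
Ahn et al.~\cite{ACGMW21} used norm sketches to evaluate clusterings. Spending a fresh sketch on each adaptive round, and sketching signed incidence vectors, come from Ahn, Guha and McGregor~\cite{AGM12}. The proof of Lemma~\ref{lem:guess} is the potential argument familiar from the perceptron algorithm and from weak regularity~\cite{FK99}.

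\section{Preliminaries}
\label{sec:prelim}

\textbf{Notations.}
Assume $n\ge2$. In a complete graph, the stream updates $E^+$, and all other pairs are negative. Let $N_v$ consist of $v$ and its positive neighbors, and let $\deg(v):=|N_v|-1$. We write $\one_S$ for the indicator vector of $S\subseteq V$, and $p(S):=\sum_{v\in S}p_v$ for $p\in\mathbb R^V$. Define
\[
\delta(v,S):=|N_v\sd S|=|N_v|+|S|-2|N_v\cap S|=\|\one_{N_v}-\one_S\|^2,
\qquad
\phi(S):=\sum_{v\in S}\delta(v,S).
\]
If $\cC(v)$ is the cluster of $v$ in $\cC$, then $\delta(v,\cC(v))$ is the number of disagreements at $v$. Thus
\begin{equation}
\label{eq:sum}
\sum_{C\in\cC}\phi(C)=2\cost(\cC).
\end{equation}
Also, $\phi(S)$ equals $\sum_{v\in S}\deg(v)$, plus $2$ for each negative pair in $S$, minus $2$ for each positive pair in $S$. For disjoint sets $X$ and $Y$, bounding the contribution of the pairs inside $Y$ therefore gives
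\begin{equation}
\label{eq:linear}
\Bigl|\phi(X\cup Y)-\phi(X)-\sum_{v\in Y}\bigl(\deg(v)+2|X|-4|N_v\cap X|\bigr)\Bigr|\le |Y|(|Y|-1).
\end{equation}

\textbf{Random projections.} The proof of Theorem~\ref{thm:main} uses one external fact.

\begin{fact}[\cite{Ach03}]
\label{fact:jl}
Let $R$ be a uniformly random matrix in $\{-1,1\}^{r\times n}$. For every $z\in\mathbb R^n$ and $\theta\in(0,1)$, we have $(1-\theta)\|z\|^2\le\|Rz\|^2/r\le(1+\theta)\|z\|^2$ with probability at least $1-2e^{-r\theta^2/12}$.
\end{fact}

\section{The $\beta$-level predictor}
\label{sec:predictor}

We recall the prediction model, which is needed only in Section~\ref{sec:general}.

\begin{definition}[\cite{DJLP25}]
\label{def:predictor}
A \emph{predictor} is an oracle for distances $d_{uv}\in[0,1]$ on $V$ that obey the triangle inequality, where $d_{vv}=0$. It is \emph{adapted $\beta$-level} if
\[
\sum_{uv\in E_H}w_{uv}d_{uv}+\sum_{uv\in E^-}(1-d_{uv})\le\beta\cdot\opt
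\]
for an $\varepsilon$-spectral sparsifier $H=(V,E_H,w)$ of $G^+=(V,E^+)$, where $\varepsilon<1/4$. It is \emph{$\beta$-level} if this inequality holds for $H=G^+$ with unit weights.
\end{definition}

In either case, all we use about $H$ is that each of its cuts weighs at least $3/4$ as much as the same cut of $G^+$. As in~\cite{DJLP25}, the memory of the oracle is not counted.

\section{Our algorithm for complete graphs in dynamic streams}
\label{sec:complete}

Fix $\varepsilon\in(0,1)$ and set
\[
\gamma:=1/\lceil 400/\varepsilon\rceil,\qquad
\eta:=\gamma^4/3,\qquad
b:=3/\gamma^2,\qquad
T:=\lceil 5\gamma^{-2}\ln(n^2/\gamma)\rceil .
\]

\subsection{Offline version}
\label{subsec:offline}

\textbf{Overview.}
The offline algorithm sees the graph only through the degrees and through estimators $\td_0,\td_1,\dots,\td_{2T}$ of the function $\delta$. An estimate $\td_i(v,S)$ is \emph{accurate} if
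\[
(1-\eta)\,\delta(v,S)\le\td_i(v,S)\le\delta(v,S).
\]
The estimator $\td_0$ supplies the codegrees, and each of the $T$ rounds of local search has two estimators of its own.

\textbf{Guesses.}
Let $c_{uv}:=\frac12\bigl(|N_u|+|N_v|-\td_0(v,N_u)\bigr)$, which estimates the codegree $|N_u\cap N_v|$. For an integer $k$, let $L_k:=\{v:|N_v|\le k/\gamma\}$. A \emph{$k$-guess} is a function on $L_k$ of the form
\[
g(v)=\gamma^2\sum_{i=1}^{t}s_i\,c_{u_iv},
\qquad\text{where } 0\le t\le 3/\gamma^4,\quad u_i\in L_k,\quad s_i\in\{-1,1\}.
\]

\textbf{Candidates.}
Given prices $p\in\mathbb R^V$, the list $\cF(p)$ consists of all singletons and of the outputs of Algorithm~\ref{alg:candidate} for all choices of $k\in\{2,\dots,n\}$, $k$-guesses $g_0,\dots,g_b$, and integers $x_1,\dots,x_b\in\{0,\dots,n\}$. It has $n^{O(\gamma^{-6})}$ entries. Algorithm~\ref{alg:search} scans such a list once per round.

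\begin{algorithm}[ht]
\caption{One candidate, built from $p$, $k$, $g_0,\dots,g_b$ and $x_1,\dots,x_b$}
\label{alg:candidate}
\begin{algorithmic}[1]
\State $Q\gets\{v\in L_k: g_0(v)\ge 2k/5\}$.
\State $I\gets\{v\in Q:|N_v|+k-2g_0(v)\le k/4\}$ and $B\gets Q\setminus I$.
\State Split $B$, in vertex order, into $b$ possibly empty batches $B_1,\dots,B_b$ of size at most $\lceil|B|/b\rceil$.
\State $Y_j\gets\{v\in B_j:\deg(v)+2x_j-4g_j(v)<p_v\}$ for $j=1,\dots,b$.
\State \Return $I\cup Y_1\cup\dots\cup Y_b$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Local search for complete graphs}
\label{alg:search}
\begin{algorithmic}[1]
\State Let $\cC$ be the clustering into singletons.
\For{$i=1,\dots,T$}
\State $p_v\gets\frac12(1-\gamma)^2\,\td_{2i-1}(v,\cC(v))$ for all $v\in V$, and $U\gets\emptyset$. \Comment{$p$ is fixed for the round}
\For{each $S$ in $\cF(p)$}
\If{$\sum_{v\in S}\td_{2i}(v,S)<p(S\setminus U)$}
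\State \emph{Accept} $S$: remove its vertices from their clusters, add $S$ to $\cC$, and set $U\gets U\cup S$.
\EndIf
\EndFor
\EndFor
\State \Return $\cC$
\end{algorithmic}
\end{algorithm}

The following deterministic guarantee is proved in Section~\ref{subsec:analysis}.

\begin{lemma}
\label{lem:offline}
If the estimates $\td_0(v,N_u)$ for $u,v\in V$ and all estimates made in Algorithm~\ref{alg:search} are accurate, then its output has cost at most $(2+\varepsilon)\opt$.
\end{lemma}

\subsection{Implementation in dynamic streams}
\label{subsec:stream}

Before the stream, draw independent uniformly random matrices $R_0,\dots,R_{2T}\in\{-1,1\}^{r\times n}$, where $r$ is a large constant times $\eta^{-2}\gamma^{-6}\log n$. During the stream, maintain $\deg(v)$ and the vectors $R_i\one_{N_v}$ for all $v$ and $i$. Initially $N_v=\{v\}$. An update to the positive edge $uv$ adds or subtracts column $u$ of $R_i$ in the vector of $v$, and vice versa. After the stream, run Algorithm~\ref{alg:search} with
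\[
\td_i(v,S):=\frac{\|R_i\one_{N_v}-R_i\one_S\|^2}{(1+\eta/2)\,r}.
\]
This can be evaluated when $S$ is given explicitly, and also when $S=N_u$, since $R_i\one_{N_u}$ is stored.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Space and time.}
The matrices and vectors occupy $O(Trn)=\poly(1/\varepsilon)\cdot n\log^2n$ words. The list $\cF(p)$ is never stored. We step through the choices that define it, each described by $O(\gamma^{-6})$ words, and recompute $c_{uv}$ whenever it is needed. Beyond this we keep only $\cC$, $p$, $U$ and the sets of Algorithm~\ref{alg:candidate}, which take $O(n)$ numbers. The post-processing takes $n^{O(\gamma^{-6})}$ time.

\textbf{Approximation guarantee.}
For each $i$, the pairs $(v,S)$ on which $\td_i$ is evaluated are determined by the graph and $R_0,\dots,R_{i-1}$. In particular, the list $\cF(p)$ does not depend on which sets are accepted while it is scanned. Condition on these earlier matrices and apply Fact~\ref{fact:jl} with $\theta=\eta/2$. Each estimate is then inaccurate with probability at most $2e^{-r\eta^2/48}$. There are $n^{O(\gamma^{-6})}$ estimates, so with high probability all are accurate, and Lemma~\ref{lem:offline} applies.
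\end{proof}

\subsection{Analysis of the offline algorithm}
\label{subsec:analysis}

From now on, the estimates are assumed to be accurate. We first show that the guesses can imitate any set of moderate size.

\begin{lemma}
\label{lem:guess}
For every $k\ge1$ and $X\subseteq V$ with $|X|\le 3k/\gamma$, some $k$-guess $g$ satisfies $\bigl|g(v)-|N_v\cap X|\bigr|\le2\gamma k$ for all $v\in L_k$.
\end{lemma}

\begin{proof}
Start with $z=\one_X$. While some $u\in L_k$ has $|\langle z,\one_{N_u}\rangle|>\gamma k$, subtract $s\gamma^2\one_{N_u}$ from $z$, where $s$ is the sign of that inner product. Each step lowers $\|z\|^2$ by at least $2\gamma^2\cdot\gamma k-\gamma^4\cdot k/\gamma=\gamma^3k$. Initially $\|z\|^2\le3k/\gamma$, so the process stops after $t\le3/\gamma^4$ steps $(u_1,s_1),\dots,(u_t,s_t)$. At that point, for all $v\in L_k$,
\[
\Bigl||N_v\cap X|-\gamma^2\sum_{i=1}^ts_i|N_{u_i}\cap N_v|\Bigr|=|\langle z,\one_{N_v}\rangle|\le\gamma k .
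\]
For $u,v\in L_k$, the error of $c_{uv}$ is at most $\eta\,\delta(v,N_u)/2\le\eta k/\gamma$. Replacing the codegrees by their estimates thus changes the expression by at most $\gamma^2t\cdot\eta k/\gamma\le\gamma k$.
\end{proof}

Next we choose the clustering against which the algorithm is compared.

\begin{lemma}
\label{lem:reference}
There is a clustering $\cK$ with $\cost(\cK)\le\opt/(1-2\gamma)$ in which every cluster $K$ of size $k\ge2$ has the following properties.
\begin{enumerate}
\item[(a)] Every $v\in K$ satisfies $|N_v\cap K|\ge k/2$ and $v\in L_k$.
\item[(b)] Every $v\in V$ with $\delta(v,K)\le k/3$ belongs to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cK$ minimize $\Psi(\cK):=\cost(\cK)-\gamma\sum_{\{v\}\in\cK}\deg(v)$. The degrees of the singletons sum to at most $2\cost(\cK)$, so $(1-2\gamma)\cost(\cK)\le\Psi(\cK)\le\opt$.

(a) Turning $v\in K$ into a singleton increases $\Psi$ by at most $2|N_v\cap K|-k-1-\gamma\deg(v)$, so this quantity is nonnegative. Hence $|N_v\cap K|\ge k/2$ and $\gamma\deg(v)\le k-1$. The latter gives $|N_v|\le k/\gamma$.

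(b) Suppose that $v\notin K$ and $\delta(v,K)\le k/3$. Then $\deg(v)\le4k/3$, and $v$ has at least $2k/3$ positive edges to $K$, all of them disagreements. After moving to $K$, it would have fewer than $k/3$ disagreements. The move would lower $\Psi$ by more than $k/3-4\gamma k/3>0$, a contradiction.
\end{proof}

Whatever the prices are, each cluster of $\cK$ has a substitute in the list.

\begin{lemma}
\label{lem:candidate}
For every $p\in\mathbb R^V$, there are sets $S_K$ in $\cF(p)$, one for each $K\in\cK$, such that
\begin{equation}
\label{eq:substitute}
\phi(S_K)-p(S_K)\le(1+144\gamma)\,\phi(K)-p(K),
\end{equation}
and each vertex lies in $S_K$ for at most $4/\gamma$ clusters $K$.
\end{lemma}

\begin{proof}
If $K$ is a singleton, take $S_K=K$. Otherwise let $k=|K|$. We choose the inputs of Algorithm~\ref{alg:candidate} one at a time and let $S_K$ be its output.

\emph{The first guess.} Let $g_0$ be given by Lemma~\ref{lem:guess} for $X=K$. Its error is at most $k/50$, so $|N_v|+k-2g_0(v)$ is within $k/25$ of $\delta(v,K)$ for $v\in L_k$. By Lemma~\ref{lem:reference} and the definitions of $Q$, $I$ and $B$,
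\[
I\subseteq K\subseteq Q,\qquad
|N_v\cap K|\ge k/3\ \text{ for }v\in Q,\qquad
\delta(v,K)\ge k/5\ \text{ for }v\in B.
\]
Since $\sum_{v\in V}|N_v\cap K|=\sum_{u\in K}|N_u|\le k^2/\gamma$, we get $|Q|\le3k/\gamma$, and hence $|B_j|\le\lceil\gamma k\rceil$ for all $j$. Each vertex of $B\cap K$ contributes at least $k/5$ to $\phi(K)$. Each vertex of $B\setminus K$ receives at least $k/3$ of the positive edges leaving $K$, and there are at most $\phi(K)$ such edges. Therefore $|B|\le 8\phi(K)/k$.

\emph{The batches.} Write $\Phi(S):=\phi(S)-p(S)$ and $K_0:=K$. For $j=1,\dots,b$, let $X_j:=K_{j-1}\setminus B_j$, which is a subset of $Q$. Let $x_j:=|X_j|$, and let $g_j$ be given by Lemma~\ref{lem:guess} for $X_j$. These choices determine $Y_j$, and we set $K_j:=X_j\cup Y_j$. By~\eqref{eq:linear}, every $Y\subseteq B_j$ satisfies
\[
\Bigl|\Phi(X_j\cup Y)-\Phi(X_j)-\sum_{v\in Y}\bigl(\deg(v)+2x_j-4g_j(v)-p_v\bigr)\Bigr|
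\le|Y|(|Y|-1)+8\gamma k|Y|\le9\gamma k|B_j|.
\]
The set $Y=Y_j$ minimizes the sum on the left. Comparing it with $Y=K_{j-1}\cap B_j$ gives $\Phi(K_j)\le\Phi(K_{j-1})+18\gamma k|B_j|$. As $K\setminus B=I$, the last set $K_b$ is exactly the output $S_K$. Thus
\[
\Phi(S_K)\le\Phi(K)+18\gamma k|B|\le\Phi(K)+144\gamma\,\phi(K).
\]

\emph{The overlap.} If $k\ge2$ and $v\in S_K$, then $v\in Q\subseteq L_k$, so $|N_v\cap K|\ge k/3\ge\gamma|N_v|/3$. The clusters are disjoint, so at most $3/\gamma$ of them have this property for a given $v$. The singleton $\{v\}$ adds at most one more.
\end{proof}

It remains to measure the progress of the search. Let $\alpha:=2+310\gamma$.

\begin{lemma}
\label{lem:round}
If a round of Algorithm~\ref{alg:search} turns $\cC$ into $\cC'$, then
\[
\cost(\cC')-\alpha\,\opt\le(1-\gamma^2/5)\bigl(\cost(\cC)-\alpha\,\opt\bigr).
\]
\end{lemma}

\begin{proof}
Let $U$ denote its value at the end of the round. Recall that $\eta\le\gamma$ and that the prices are nonnegative.

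\emph{The cost falls by at least $\gamma\,p(U)$.} Only pairs that meet $U$ can change status. In $\cC$, the number of disagreements among them is at least $\frac12\sum_{v\in U}\delta(v,\cC(v))\ge p(U)/(1-\gamma)^2$. Now let $uv$ be such a pair that is a disagreement in $\cC'$, and let $S$ be the last accepted set that meets it, say with $u\in S$. Then $u$ and $v$ are together in $\cC'$ exactly when $v\in S$. Hence $v\in N_u\sd S$, and the pair is counted in $\phi(S)$. By the acceptance rule, $(1-\gamma)\phi(S)$ is less than the price of the vertices that $S$ adds to $U$. So the accepted sets have $\sum_S\phi(S)\le p(U)/(1-\gamma)$, and
\begin{equation}
\label{eq:drop}
\cost(\cC)-\cost(\cC')\ge\frac{p(U)}{(1-\gamma)^2}-\frac{p(U)}{1-\gamma}\ge\gamma\,p(U).
\end{equation}

\emph{The price of $U$ is large.} Every $S$ in $\cF(p)$ satisfies $p(S\setminus U)\le\phi(S)$. Indeed, if $S$ was accepted then $S\setminus U$ is empty, and otherwise this follows from the failed test. So $p(S)-\phi(S)\le p(S\cap U)$, and~\eqref{eq:substitute} gives
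\[
p(K)\le(1+144\gamma)\,\phi(K)+p(S_K\cap U)\qquad\text{for all }K\in\cK.
\]
Sum over $K$, and use~\eqref{eq:sum}, Lemma~\ref{lem:reference} and the overlap bound:
\[
(1-\gamma)^3\cost(\cC)\le p(V)\le\frac{2(1+144\gamma)}{1-2\gamma}\,\opt+\frac4\gamma\,p(U).
\]
Since $\gamma\le1/400$, we have $(1-\gamma)^3\ge4/5$ and $2(1+144\gamma)/\bigl((1-2\gamma)(1-\gamma)^3\bigr)\le2(1+144\gamma)(1+6\gamma)\le\alpha$. Together with~\eqref{eq:drop}, this yields $\cost(\cC)-\alpha\,\opt\le5\gamma^{-2}\bigl(\cost(\cC)-\cost(\cC')\bigr)$, which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:offline}]
The initial cost is at most $n^2$. By Lemma~\ref{lem:round}, the output has cost at most $\alpha\,\opt+(1-\gamma^2/5)^Tn^2\le\alpha\,\opt+\gamma$. If $\opt=0$, the cost is $0$ because it is an integer. Otherwise it is at most $(\alpha+\gamma)\opt\le(2+\varepsilon)\opt$.
\end{proof}

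\section{Our algorithm for general graphs in dynamic streams}
\label{sec:general}

Here we use the second-moment sketch in the following form.

\begin{fact}[\cite{AMS99}]
\label{fact:ams}
In dimension $\poly(n)$, there is a random sign matrix $A$ with $O(\log n)$ rows, whose entries are efficiently computable from $O(\log n)$ words, such that for each fixed $z$, with high probability, $\|z\|^2$ can be estimated efficiently from $Az$ to within a factor of $2$.
\end{fact}

\paragraph{Overview of the algorithm.}
Order the vertices. For $v\in V$, let $a_v$ be the vector indexed by vertex pairs whose entry at $uv\in E^+$ is $1$ if $v<u$ and $-1$ if $v>u$, and whose other entries are $0$. Then $\|\sum_{v\in C}a_v\|^2$ is the number of positive edges leaving $C$. During the stream, maintain $Aa_v$ and the negative degree of every $v$. Afterwards, let $W$ be the set of vertices that have a negative edge; call them \emph{terminals}.

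One \emph{trial} draws a uniform radius $\rho\in[0,1/3]$ and, independently, a uniform order of $W$. Each vertex $v$ is assigned to the first terminal $t$ with $d_{tv}\le\rho$. Vertices assigned to the same terminal form a cluster, and the unassigned vertices form one more cluster. The algorithm runs $\Theta(\log n)$ trials. It estimates the number of positive edges cut in each from the vectors $\sum_{v\in C}Aa_v$, and returns the clustering with the smallest estimate.

\subsection{Analysis}

The following is the argument of~\cite{CKR04}, included for completeness. Let $h:=\sum_{i=1}^{|W|}1/i$. Since $|W|\le2|E^-|$, we have $h=O(\log(2+|E^-|))$.

\begin{lemma}
\label{lem:ckr}
A trial separates $u$ and $v$ with probability at most $3h\,d_{uv}$.
\end{lemma}

\begin{proof}
List the terminals as $t_1,t_2,\dots$ in nondecreasing order of $\min\{d_{tu},d_{tv}\}$. If $u$ and $v$ are separated, then the first terminal in the random order that is within distance $\rho$ of one of them is not within distance $\rho$ of the other. For this terminal to be $t_i$, the radius must fall in an interval of length $|d_{t_iu}-d_{t_iv}|\le d_{uv}$, and $t_i$ must precede $t_1,\dots,t_{i-1}$. These independent events have probability at most $3d_{uv}$ and $1/i$. Sum over $i$.
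\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\textbf{Space and time.} The sketches take $O(n\log n)$ words, and a trial takes $O(n)$ further words and polynomial time.

\textbf{Approximation guarantee.} Both ends of a negative edge $uv$ are terminals, so both are assigned. If they share a cluster, then $d_{uv}\le2/3$, that is, $1\le3(1-d_{uv})$. Every trial therefore has at most $3\beta\,\opt$ negative disagreements.

A clustering cuts at most $4/3$ times as much weight in $G^+$ as in the graph $H$ of Definition~\ref{def:predictor}. By Lemma~\ref{lem:ckr}, the expected number of positive disagreements in a trial is thus at most $4h\sum_{uv\in E_H}w_{uv}d_{uv}\le4h\beta\,\opt$. By Markov's inequality, with high probability some trial has at most $8h\beta\,\opt$ of them. The trials are independent of $A$, so with high probability all estimates are within a factor of $2$. The returned clustering then costs at most $(32h+3)\beta\,\opt$.
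\end{proof}

\end{document}
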